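\documentclass[amsmath,amssymb,onecolumn]{revtex4}

\begin{document}

\title{First-Order Ground-State Transition in the Spin-Boson Model with Two Baths of Unequal Spectral Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a spin-$1/2$ whose $z$ and $x$ components couple to independent sub-Ohmic baths with exponents $s$ and $\bar s$. For small, distinct exponents we prove that the transition between the two localized phases is of first order at every coupling strength. We prove the same for arbitrary $s\ne\bar s$ at strong coupling. In both regimes the transition point is unique, its position is found asymptotically, and the discontinuity survives small bias and tunneling. We also show that for $s+\bar s\le1$, which includes the whole deep sub-Ohmic regime, the spin is magnetized at all couplings. This excludes a direct second-order transition between the two phases.
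\end{abstract}

\maketitle

The spin-boson model (SBM), a two-level system coupled linearly to harmonic oscillators, is one of the simplest settings in which dissipation drives a quantum phase transition \cite{Leggett}. With one bath it is equivalent to a long-range Ising chain, and its localization transition has been established rigorously \cite{Spohn,Betz}. A second bath coupled to a perpendicular spin component competes with the first. The two-bath SBM reads
\begin{equation}\label{H0}
H=\frac{\varepsilon}{2}\sigma_z-\frac{\Delta}{2}\sigma_x+\sum_{l,i}\omega_l b_{l,i}^\dagger b_{l,i}
+\frac{\sigma_z}{2}\sum_l\lambda_l(b_{l,1}^\dagger+b_{l,1})+\frac{\sigma_x}{2}\sum_l\phi_l(b_{l,2}^\dagger+b_{l,2}).
\end{equation}
Here $\varepsilon$ is the bias and $\Delta$ the tunneling constant. The spectral densities are $J_z=\sum_l\lambda_l^2\delta(\omega-\omega_l)=2\alpha\omega^s$ and $J_x=\sum_l\phi_l^2\delta(\omega-\omega_l)=2\beta\omega^{\bar s}$ for $0<\omega\le\omega_c=1$, with $0<s,\bar s<1$.

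Zhao, Yao, Chernyak and Zhao \cite{Zhao} studied Eq.~(\ref{H0}) with the density matrix renormalization group. In the deep sub-Ohmic regime $s,\bar s<1/2$ they found a transition between two doubly degenerate phases. They described it as second order, and as being of the usual type when $\Delta\ne0$. Later variational calculations indicated a first-order transition, for equal and for unequal exponents \cite{Zhou,Tan}. For $s=\bar s$ the line $\alpha=\beta$ has a $U(1)$ symmetry, and its phases and the transition across it have been mapped numerically in detail \cite{Guo,Bruognolo,Weber}.

For $s\ne\bar s$ no symmetry fixes the position or the order of the transition. The mean-field theory of Ref.~\cite{Zhou} places it at $\alpha/s=\beta/\bar s$, where the mean-field energy is independent of the spin direction. Fluctuations must therefore decide whether the spin jumps or rotates continuously through a phase with both orders. This is a question of order by disorder \cite{Henley}, and we know of no earlier proof of either behavior. We answer it below in two regimes.

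With $a\in\{z,x\}$, $s_z=s$ and $s_x=\bar s$, write
\begin{equation}
H=H_B+\sum_a\sigma_a\varphi_a-\mathbf f\cdot\boldsymbol\sigma,\qquad
\varphi_a=\sum_{k\in a}g_k(b_k+b_k^\dagger),\qquad \mathbf f=(-\varepsilon/2,\Delta/2).
\end{equation}
The $g_k^2$ have density $j_a=J_a/4$. We use
\begin{equation}
M_a(p)=2\int_0^p\frac{j_a}{\omega}d\omega=M_ap^{s_a},\qquad
K_a(t)=\int j_ae^{-\omega|t|}d\omega,\qquad
\hat K_a(p)=\int\frac{2\omega j_a\,d\omega}{\omega^2+p^2},
\end{equation}
so that $M_z=\alpha/s$ and $M_x=\beta/\bar s$. Parity symmetries reverse $f_z$ and $f_x$ separately, so we take $f_a\ge0$. The energy $E=\inf\operatorname{spec}H$ is concave in $\mathbf f$ and in $\sqrt\beta$. The order parameters are the right derivatives $m_a^*=-\partial^+E/\partial f_a$. At $f_a=0$ this is the spontaneous magnetization.

For $0<\delta<1/4$, we say that a \emph{$\delta$-jump} occurs at $\beta_c$ if $E$ is not differentiable in $\beta$ there and
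\begin{equation}
\begin{aligned}
&m_z^*\ge1-\delta\quad(\beta\le\beta_c),&\qquad&m_z^*\le\delta\quad(\beta>\beta_c),\\
&m_x^*\le\delta\quad(\beta<\beta_c),&&m_x^*\ge1-\delta\quad(\beta\ge\beta_c).
\end{aligned}
\end{equation}
Of the following three statements, the second is the main result.

\medskip\noindent\textit{Theorem 1.} Let $\varepsilon=\Delta=0$ and $\kappa(s)=(2s/\pi)\tan(\pi s/2)$. If $\kappa(\bar s)<1-s$ or $\kappa(s)<1-\bar s$, then $m_z^*+m_x^*$ has a positive lower bound on every compact subset of $\{\alpha,\beta>0\}$.

\medskip\noindent\textit{Theorem 2.} Put $s_*=\max(s,\bar s)$ and $\omega_0=\min\{1,(\alpha/s)^{1/(1-s)}\}$. For each $\delta$ there is $s_0>0$ with the following property. If $s_*\le s_0$ and $|s-\bar s|\ge s_*^{10/9}$, then a $\delta$-jump occurs for \emph{every} $\alpha>0$ and all $|\varepsilon|,|\Delta|\le s_*^{9/4}\omega_0$. Uniformly in $\alpha$,
\begin{equation}\label{bc}
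\beta_c=\frac{\bar s}{s}\,\alpha\,\omega_0^{\,s-\bar s}\,\bigl[1+O\bigl(s_*\ln(1/s_*)\bigr)\bigr].
\end{equation}

\noindent\textit{Theorem 3.} For any $s\ne\bar s$ and any $\delta$ there are $\alpha_0,f_0>0$ such that a $\delta$-jump occurs whenever $\alpha\ge\alpha_0$ and $|\varepsilon|,|\Delta|\le f_0$. For $\varepsilon=\Delta=0$,
\begin{equation}\label{bcs}
\lim_{\alpha\to\infty}\Bigl(\frac\alpha s-\frac{\beta_c}{\bar s}\Bigr)=\frac1\pi\int_0^\infty\ln\frac{1-k_x(p)}{1-k_z(p)}\,dp,\qquad
k_a(p)=s_a\int_0^1\frac{\omega^{1+s_a}\,d\omega}{\omega^2+p^2}.
\end{equation}

The hypothesis of Theorem 1 holds for $s+\bar s\le1$, because $\kappa(s)<s$ for $s\le1/2$. It also holds for $s=\bar s\le0.56$. In these ranges, at any transition from a phase with $m_x^*=0$ directly to one with $m_z^*=0$, both order parameters jump. Equation~(\ref{bc}) agrees with mean-field theory for $\alpha\ge s$. For $\alpha<s$ it gives the nonlinear boundary $\beta_c\simeq\bar s(\alpha/s)^{(1-\bar s)/(1-s)}$.

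\medskip
To define ground states in the presence of infrared divergences, we start from finite baths. Decouple the modes below $1/n$, and replace $\omega$ on the rest by a step function with relative error $1/n$. This changes $H$ by $o(1)(H_B+1)$ as a quadratic form, so the energies $E_n$ converge to $E$. Only finitely many modes remain coupled.

For $f_z>0$ the finite model has a unique ground state $\Psi$, by the Perron--Frobenius theorem. The appropriate basis consists of eigenstates of $\sigma_x$, coordinates of the $x$ bath, and occupation states of the $z$ bath with signs $(-1)^{N_z}$. Let $\mathcal L=H-E_n$, and let $\rho_a$ be its spectral measure in the vector $(\sigma_a-\langle\sigma_a\rangle)\Psi$.

For $k\in a$ put $\tilde b_k=b_k+g_k\sigma_a/\omega_k$. Completing squares and using $[H,b_k]=-\omega_kb_k-g_k\sigma_a$, we have
\begin{equation}\label{sq}
H+\frac{M_z+M_x}{2}=\sum_k\omega_k\tilde b_k^\dagger\tilde b_k-\mathbf f\cdot\boldsymbol\sigma,\qquad
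\tilde b_k\Psi=\frac{g_k}{\omega_k}\frac{\mathcal L}{\mathcal L+\omega_k}\sigma_a\Psi .
\end{equation}
In particular,
\begin{equation}\label{Y}
Y\equiv M_x+\langle\sigma_x\varphi_x\rangle=2\int d\omega\,\frac{j_x}{\omega}\int\frac{\nu}{\nu+\omega}\,\rho_x(d\nu)\ge0 .
\end{equation}
The first moment of $\rho_z$ equals $2\langle\sigma_x(f_x-\varphi_x)\rangle\le2f_x+2M_x$, and similarly for $\rho_x$. These measures are therefore tight.

Suppose $f_z,f_x>0$ and $E$ is differentiable at $\mathbf f$. Then $\langle\boldsymbol\sigma\rangle\to\mathbf m=-\nabla E$, and along a subsequence $\rho_a$ converges to a measure of mass $1-m_a^2$. The limit has no atom at zero. Indeed, an atom of mass $q$ would give a two-dimensional subspace of energy $E+o(1)$ on which the eigenvalues of $\sigma_a$ differ by at least $2\sqrt q-o(1)$. This would produce a kink in $E$, as in Ref.~\cite{Kaplan}.

We call such a limit $(\mathbf m,\rho_z,\rho_x)$, and any limit of these as $\mathbf f$ approaches a prescribed value, a \emph{phase}. The supergradients of a concave function form the convex hull of the limits of nearby gradients \cite{Rock}. Hence $m_a^*$ is the largest value of $m_a$ among the phases. For each phase, $(Y-M_x)/\sqrt\beta$ is a supergradient of $E$ with respect to $\sqrt\beta$. We write $G_a(t)=m_a^2+\int e^{-\nu|t|}\rho_a(d\nu)$.

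The first lemma collects three inequalities. Part (i) is an infrared bound of the type introduced in Ref.~\cite{FSS}. Part (iii) adapts the Ginibre inequalities for quantum XY models \cite{Ginibre}.

\medskip\noindent\textit{Lemma 1.} (i) In every phase,
\begin{equation}\label{IR}
\chi_a(p)\equiv\int\frac{2\nu\,\rho_a(d\nu)}{\nu^2+p^2}\le\frac1{M_a-\hat K_a(p)},\qquad
\int\frac{p\,\rho_a(d\nu)}{p+\nu}\le\frac{p^{1-s_a}}{(1-s_a)M_a}\quad(p\le1).
\end{equation}
(ii) In every phase, and also with $z$ and $x$ interchanged,
\begin{equation}\label{Jen}
G_z(t)\ge\exp\Bigl[-4\int_0^\infty\min(u,t)K_x(u)G_x(u)\,du-2f_xt\Bigr].
\end{equation}
(iii) As functions of $\beta$, $m_z^*$ is nonincreasing, $m_x^*$ is nondecreasing, and both are upper semicontinuous.

\medskip\noindent\textit{Proof.} We work with finite baths and pass to the limit.

(i) Put $(A,B)_p=\langle A\Psi|2\mathcal L(\mathcal L^2+p^2)^{-1}|B\Psi\rangle$ and $q_k=b_k+b_k^\dagger$. From $[H,[H,q_k]]=\omega_k^2q_k+2\omega_kg_k\sigma_a$ we get
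\[
(\omega_k^2+p^2)(q_k,B)_p+2\omega_kg_k(\sigma_a,B)_p=\langle[B,[H,q_k]]\rangle .
\]
The right side is $0$ for $B=\sigma_a$ and $2\omega_k\delta_{kl}$ for $B=q_l$. Thus $(\varphi_a,\sigma_a)_p=-\hat K_a\chi_a$ and $(\varphi_a,\varphi_a)_p=\hat K_a+\hat K_a^2\chi_a$. For $O=\varphi_a+M_a\sigma_a$ this gives
\[
(O,O)_p=\hat K_a+(M_a-\hat K_a)^2\chi_a .
\]
The left side decreases in $p$, and the right side tends to $M_a$ as $p\to0$. This proves the first bound.

In the continuum, $M_a-\hat K_a(p)\ge M_ap^{s_a}/2$ for $p\le1$. Since $p/(p+\nu)\le\arctan(p/\nu)$ and $\rho_a$ has no atom at zero, the second integral in Eq.~(\ref{IR}) is at most $\frac12\int_0^p\chi_a$. The second bound follows. Both bounds persist under limits in $\mathbf f$.

(ii) Expand the expectation of $e^{-TH}$ in the state $|\!\uparrow\rangle\otimes|0\rangle$ in powers of $\sigma_z(f_z-\varphi_z)$, using the eigenbasis of $\sigma_x$. Each factor flips the spin. By Wick's theorem its weight is nonnegative. Integrating out the $x$ bath gives a positive measure on paths $\sigma(u)=\pm1$, with the additional weight
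\[
\exp\Bigl[\frac12\iint K_x(u-v)\sigma(u)\sigma(v)\,du\,dv+f_x\int\sigma\Bigr].
\]
Inserting $\sigma_z$ at the ends of an interval $I$ of length $t$ reverses the $x$ couplings on $I$. So $G_z(t)$ is the $T\to\infty$ limit of the average of
\[
\exp\Bigl[-2\int_Idu\int_{I^c}dv\,K_x(u-v)\sigma(u)\sigma(v)-2f_x\int_I\sigma\Bigr].
\]
Jensen's inequality gives Eq.~(\ref{Jen}).

(iii) Change the sign of all $b_k$, take two copies of the system, and write $A^\pm=A\otimes1\pm1\otimes A$. In the Bell basis $\uparrow\uparrow\pm\downarrow\downarrow$, $\uparrow\downarrow\pm\downarrow\uparrow$, the matrices $\sigma_z^+,\sigma_z^-,\sigma_x^+,-\sigma_x^-$ have nonnegative entries. So do $\varphi_z^+,\varphi_z^-,\varphi_x^+,-\varphi_x^-$ in the occupation basis of the sum and difference modes, with suitable signs.

It follows that $-H^+$ has nonnegative off-diagonal entries, while $(\sigma_x\varphi_x)^-=\frac12(\sigma_x^+\varphi_x^-+\sigma_x^-\varphi_x^+)$ has nonpositive entries. At any temperature, $\partial\langle\sigma_a\rangle/\partial\beta$ is a positive multiple of the Duhamel correlation of $\sigma_a^-$ with $(\sigma_x\varphi_x)^-$. It is therefore nonpositive for $a=z$ and nonnegative for $a=x$. Integrating over $f_a$ transfers this monotonicity to the quotients $[E(\mathbf f)-E(\mathbf f+t\mathbf e_a)]/t$. These are continuous in $\beta$, and their infimum over $t>0$ is $m_a^*$. $\square$

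\medskip
We first prove Theorem 1, which includes the case $s=\bar s$. By symmetry assume $\kappa(\bar s)<1-s$. Here $c$ and $C$ denote positive constants, locally uniform in $\alpha$ and $\beta$.

Let $G_a^c=G_a-m_a^2$. Equation~(\ref{IR}) gives $G_a^c(u)\le Cu^{s_a-1}$. We also have
\[
K_x(u)\le\tfrac\beta2\Gamma(1+\bar s)u^{-1-\bar s},\qquad \min(u,t)\le ue^{-u/t}+\min(u^2/t,t).
\]
The last term contributes $O(1)$ to $\int\min(u,t)K_xG_x^c\,du$. For $t\ge1$ that integral is therefore at most
\begin{equation}
\frac{\beta\,\Gamma(1+\bar s)\Gamma(1-\bar s)}{2\pi}\int_0^\infty\chi_x(p)\operatorname{Re}(t^{-1}+ip)^{\bar s-1}dp+C .
\end{equation}
The ranges $p<1/t$ and $p>1$ contribute $O(1)$, by Eq.~(\ref{IR}) and by $\chi_x\le1/p$, respectively. Between them the real part equals $p^{\bar s-1}[\sin(\pi\bar s/2)+O(1/tp)]$, and
\[
\chi_x(p)\le\frac{2\sin(\pi\bar s/2)}{\pi\beta p^{\bar s}}\bigl[1+O(p^{2-\bar s})\bigr].
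\]
The total is at most $\frac14\kappa(\bar s)\ln t+C$, with $\beta$ canceling from the coefficient. Equation~(\ref{Jen}) now yields
\begin{equation}
m_z^2+Ct^{s-1}\ge c\,t^{-\kappa(\bar s)}\exp\bigl(-Cm_x^2t^{1-\bar s}\bigr).
\end{equation}
Fix $t$ so large that $c\,t^{-\kappa(\bar s)}\ge6Ct^{s-1}$. Then either $Cm_x^2t^{1-\bar s}\ge1$ or $m_z^2\ge Ct^{s-1}$. This proves Theorem 1.

\medskip
We turn to $s\neq\bar s$. Call a phase \emph{type Z} if $m_z\ge1-\delta$ and $m_x\le\delta$, and \emph{type X} in the opposite case $m_x\ge1-\delta$, $m_z\le\delta$.

\medskip\noindent\textit{Lemma 2.} Suppose that for $\beta\in[\beta_-,\beta_+]$ every phase is of type Z or X, with only Z at $\beta_-$ and only X at $\beta_+$. Suppose also that, at the same $\beta$, phases of different types have different $Y$. Then a $\delta$-jump occurs in this interval.

\medskip\noindent\textit{Proof.} By Lemma 1(iii), type Z occurs on a closed interval $[\beta_-,\beta_2]$ and type X on $[\beta_1,\beta_+]$. These cover $[\beta_-,\beta_+]$, so $\beta_1\le\beta_2$. At each point of $[\beta_1,\beta_2]$ the energy has two different supergradients in $\sqrt\beta$. A concave function has at most countably many such points, so $\beta_1=\beta_2$. Monotonicity extends the bounds on $m_a^*$ to all $\beta$. $\square$

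\medskip
For the hypothesis on $Y$, Eqs.~(\ref{Y}) and (\ref{IR}) give, for any $\Lambda\le1$,
\begin{equation}\label{YZX}
Y_{\rm Z}\ge(1-\delta^2)M_x(\omega_0)-\frac{\bar s\,\omega_0}{1-\bar s},\qquad
Y_{\rm X}\le2\delta M_x(\Lambda)+Y_{>},
\end{equation}
where $Y_>$ is the contribution of $\omega>\Lambda$ to Eq.~(\ref{Y}).

It remains to exclude tilted phases. To do so we replace the slow modes by a static field. Fix $0<\eta<\Lambda\le1$, put $\mu_a=M_a(\eta)$, and define
\begin{equation}\label{calE}
\mathcal E(\mathbf c)=\inf\operatorname{spec}\Bigl[\sum_{\eta<\omega_k\le\Lambda}\omega_k\tilde b_k^\dagger\tilde b_k+\frac12\sum_a\mu_a(\sigma_a-c_a)^2\Bigr].
\end{equation}
Let $\mathcal E_1$ be the same quantity with $\Lambda=1$.

\medskip\noindent\textit{Lemma 3.} For every phase and every $\mathbf c$,
\begin{equation}\label{red}
\mathcal E(\mathbf m)\le\mathcal E_1(\mathbf c)+2|\mathbf f|+\eta\sum_a\frac{s_a}{1-s_a}.
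\end{equation}

\noindent\textit{Proof.} Giving the modes below $\eta$ coherent amplitudes $-g_kc_a/\omega_k$ shows that $E+\frac12(M_z+M_x)\le\mathcal E_1(\mathbf c)+|\mathbf f|$. For a lower bound, drop the squares with $\omega_k>\Lambda$ in Eq.~(\ref{sq}). By Eqs.~(\ref{sq}) and (\ref{IR}), the modes of bath $a$ below $\eta$ contribute
\[
\int_0^\eta d\omega\,\frac{j_a}{\omega}\int\frac{\nu^2\rho_a(d\nu)}{(\nu+\omega)^2}\ge\frac{\mu_a}{2}(1-m_a^2)-\frac{s_a\eta}{1-s_a}.
\]
Since $1-m_a^2=\langle(\sigma_a-m_a)^2\rangle$, the variational principle finishes the proof. $\square$

\medskip
From here on $H_B$, $\varphi_a$ and mode sums refer to $\eta<\omega_k\le\Lambda$, unless stated otherwise. Put $\hat M_a=M_a(\Lambda)$ and $M_a'=\hat M_a-\mu_a$. Parametrize $\mathbf c$ by a unit vector $\mathbf n$ and a number $r$:
\begin{equation}\label{par}
c_a=\frac{r-M_a'}{\mu_a}\,n_a=\Bigl(1+\frac{r-\hat M_a}{\mu_a}\Bigr)n_a .
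\end{equation}
Every $\mathbf c$ with positive components has this form with $r>\max_aM_a'$. Vanishing components of $\mathbf m$ are covered by the continuity of $\mathcal E$.

Let $L$ and $T$ label components along and perpendicular to $\mathbf n$, and let $P=(1-\sigma_L)/2$. The shift $b_k\to b_k-g_kn_a/\omega_k$ gives the exact formula
\begin{align}
\mathcal E(\mathbf c)&=\frac{\hat M_z+\hat M_x}{2}+\sum_an_a^2\Bigl[\frac{(r-\hat M_a)^2}{2\mu_a}-\frac{\hat M_a}{2}\Bigr]+U,\label{exact}\\
U&=\inf\operatorname{spec}\mathsf H,\qquad \mathsf H=H_B+2P(r-\varphi_L)+\sigma_T\varphi_T .\nonumber
\end{align}
Write $w=n_z^2$, $j=j_z-j_x$ and $d=\hat M_z-\hat M_x$. The coefficients $L_k$ and $T_k$ of $\varphi_L$ and $\varphi_T$ have the spectral densities
\begin{equation}\label{dens}
L_k^2:\ j_x+wj,\qquad T_k^2:\ j_z-wj,\qquad L_kT_k:\ -\sqrt{w(1-w)}\,j .
\end{equation}

\medskip
We now prove Theorem 2. All constants are absolute, and $s_*$ is sufficiently small. Set
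\begin{equation}
h=M_z(\omega_0),\qquad\vartheta=s_*\ln(1/s_*),\qquad\eta=\vartheta^{5/4}\omega_0,\qquad\Lambda=\min(1,s_*^{-3}\omega_0).
\end{equation}
Then $\omega_0=\min(h,1)$, and $(\omega/\omega_0)^{s_a}=1+O(\vartheta)$ on $[\eta,\Lambda]$. Define
\begin{equation}
\gamma_0=2\hat M_z,\qquad I_n=\int_\eta^\Lambda\frac{j\,d\omega}{(\gamma_0+\omega)^n},\qquad\tau=\frac d2-I_1 .
\end{equation}
Because $j_a(\omega)=s_aM_a(\omega)/2$, bath $a$ contributes $O(\vartheta\omega_0\hat M_a/h)$ to $I_1$. Hence $\tau$ is a decreasing affine function of $\beta$. We choose $[\beta_-,\beta_+]$ to be the interval $|\tau|\le\vartheta^{3/2}\omega_0$.

On this interval $d=O(\vartheta\omega_0)$, and $\mu_a$, $\hat M_a$ and $M_a(\omega_0)$ all equal $h[1+O(\vartheta)]$. In particular, every $\beta$ in the interval satisfies Eq.~(\ref{bc}). For $\gamma$ comparable to $h$ we also have
\begin{equation}\label{sums}
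\sum_k\frac{g_k^2}{\omega_k}\le C\vartheta h,\qquad\sum_k\frac{g_k^2}{\gamma+\omega_k}\le C\vartheta\omega_0 .
\end{equation}

We first dispose of the modes above $\Lambda$. These exist only when $h=\omega_0$ and $\Lambda=s_*^{-3}h$. Let $|\mathbf c|\le2$, and let $e$ be the lowest eigenvalue of the operator in Eq.~(\ref{calE}) with upper cutoff $p\ge\Lambda$. At $p=\Lambda$, a product trial state gives $e\le Ch$.

Add the $z$ modes in $(p,2p]$ in their vacuum and apply $\exp[\sigma_z\sum(g_k/\omega_k)(b_k-b_k^\dagger)]$. Their squares then have zero expectation. The only other effect is to multiply the term $\sigma_x(\varphi_x-\mu_xc_x)$ by $\exp(-2N)$, where $N=\sum g_k^2/\omega_k^2\le M_z(2p)/p$. The inequality
\[
\sum_{k\in x}\omega_k(\tilde b_k+g_k\sigma_x/\omega_k)^\dagger(\tilde b_k+g_k\sigma_x/\omega_k)\ge0
\]
shows that this term has expectation at least $-e-2M_x(2p)$. Thus $e$ increases by at most $2N[e+2M_x(2p)]$. The $x$ modes are added in the same way. Summing over dyadic $p$, with $M_a(p)\le Ch(p/h)^{s_*}$, gives
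\begin{equation}
\mathcal E_1(\mathbf c)\le\mathcal E(\mathbf c)+Ch(\Lambda/h)^{2s_*-1}\le\mathcal E(\mathbf c)+Cs_*^3\omega_0 .
\end{equation}
Lemma 3 therefore implies that every phase satisfies
\begin{equation}\label{near}
\mathcal E(\mathbf m)\le\min_{|\mathbf c|\le2}\mathcal E(\mathbf c)+C\vartheta^{9/4}\omega_0 .
\end{equation}

The same modes contribute little to $Y$. For $\omega>\Lambda$, Eq.~(\ref{Jen}) with $G_z\le1$ gives
\[
\int\frac{\nu\,\rho_x(d\nu)}{\nu+\omega}=\omega\int_0^\infty e^{-\omega t}[1-G_x(t)]\,dt
\le4\int\frac{j_z(\nu)\,d\nu}{\nu(\nu+\omega)}+\frac{2f_z}{\omega}\le\frac{CM_z(\omega)}{\omega}.
\]
Hence $Y_>\le Cs_*^4h$, and Eq.~(\ref{YZX}) shows that $Y_{\rm Z}>Y_{\rm X}$.

Dropping the boson squares in Eq.~(\ref{calE}) gives $\mathcal E(\mathbf m)\ge\frac h2[1+(1-|\mathbf m|)^2-C\vartheta]$. A product state gives $\mathcal E(\mathbf e_z)\le\frac h2(1+C\vartheta)$. For $\mathbf c=\mathbf m$, Eqs.~(\ref{near}) and (\ref{par}) then imply
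\begin{equation}\label{rn}
r=h[1+O(\sqrt\vartheta)],\qquad\mathbf m=\mathbf n+O(\sqrt\vartheta).
\end{equation}

To second order in the $g_k$ the energy is affine in $w$, so the fourth order is needed. We control it with Schur complements and pull-through estimates of the kind used in Ref.~\cite{BFS}.

\medskip\noindent\textit{Lemma 4.} Let $\gamma=2r$ be comparable to $h$, and put $e_k=\gamma+\omega_k$ and $S=\omega_k+\omega_l$. Then $U=-U_2-U_4+O(\vartheta^{9/4}\omega_0)$, where $U_2=\sum_kT_k^2/e_k$ and
\begin{equation}\label{U4}
U_4=\sum_{k,l}\Bigl\{T_k^2T_l^2\Bigl[\frac{(e_k+e_l)^2}{2Se_k^2e_l^2}-\frac1{e_ke_l^2}\Bigr]
+\frac{4L_kT_kL_lT_l}{\gamma e_ke_l}
+\frac4{\gamma+S}\Bigl[\frac{L_k^2T_l^2}{e_l^2}+\frac{L_kT_kL_lT_l}{e_ke_l}\Bigr]\Bigr\}.
\end{equation}
Moreover, $U_4$ and $\gamma\,\partial_\gamma U_4$ are $O(\vartheta^2\omega_0)$.

\medskip\noindent\textit{Proof.} The last claim follows from Eq.~(\ref{sums}), using $S\ge\omega_k,\omega_l$. Let $u=U_2+v$ with $|v|\le\vartheta^{3/2}\omega_0$, and put $R(y)=(H_B+\gamma+u+y)^{-1}$ and $R=R(0)$. Split $\varphi_T=B+B^\dagger$ with $B=\sum_kT_kb_k$. Commuting the $b_k$ through $R$ gives
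\begin{equation}\label{pull}
BRB^\dagger=\sum_kT_k^2R(\omega_k)+\sum_{k,l}T_kT_l\,b_l^\dagger R(\omega_k+\omega_l)b_k .
\end{equation}
By Cauchy--Schwarz and Eq.~(\ref{sums}), $\sum_k|T_k|\,\|b_k\psi\|\le(C\vartheta h\langle H_B\rangle_\psi)^{1/2}$. Hence
\begin{equation}\label{Bb}
\|R^{1/2}B\psi\|^2\le C\vartheta\langle H_B\rangle_\psi,\qquad
\|R^{1/2}B^\dagger\psi\|^2\le C\vartheta\langle\omega_0+H_B\rangle_\psi .
\end{equation}
The same bounds hold for the two parts of $\varphi_L$, so $\|R^{1/2}\varphi_LR^{1/2}\|\le C\sqrt\vartheta$. The block $P(\mathsf H+u)P$ is thus strictly positive, and $\mathsf H+u\ge0$ holds if and only if
\begin{equation}
\mathsf F\equiv H_B+u-\sum_{n\ge0}W_n\ge0,\qquad W_n=\varphi_TR(2\varphi_LR)^n\varphi_T .
\end{equation}
As a form, $W_n$ is bounded by $(C\sqrt\vartheta)^{n+2}(\omega_0+H_B)$.

Let $Q$ project off the vacuum $|0\rangle$. On its range $H_B\ge\eta$, so $\omega_0\le\vartheta^{-5/4}H_B$. The following form estimates hold there:
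\begin{itemize}
\item $\sum_{n\ge1}W_n=O(\vartheta^{1/4})H_B$.
\item By Eq.~(\ref{Bb}), $B^\dagger RB$, $BRB$ and $B^\dagger RB^\dagger$ are $O(\vartheta^{3/8})H_B$.
\item By Eq.~(\ref{pull}), $u-BRB^\dagger=v+O(\vartheta^2\omega_0)+O(\vartheta)H_B=O(\vartheta^{1/4})H_B$.
\end{itemize}
Therefore $Q\mathsf FQ=[1+O(\vartheta^{1/4})]H_B$, and $\mathsf F\ge0$ is equivalent to
\begin{equation}\label{Schur}
\langle0|\mathsf F|0\rangle-\langle0|\mathsf FQ(Q\mathsf FQ)^{-1}Q\mathsf F|0\rangle\ge0 .
\end{equation}
Since $\langle0|W_1|0\rangle=0$, the first term equals
\[
v+U_2\sum_k\frac{T_k^2}{e_k^2}-\langle0|W_2|0\rangle+O(\vartheta^{5/2}\omega_0).
\]

For the second term consider $x_n=\|H_B^{-1/2}QW_n|0\rangle\|$. Directly,
\[
x_0^2=\sum_{k,l}\frac{T_k^2T_l^2(e_k+e_l)^2}{2Se_k^2e_l^2}+O(\vartheta^3\omega_0)=O(\vartheta^2\omega_0).
\]
The form bound gives $\sum_{n\ge2}x_n\le C\vartheta^2\omega_0/\sqrt\eta=C\vartheta^{11/8}\sqrt{\omega_0}$.

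In $W_1$, the part whose leftmost factor is $B^\dagger$ contributes $O(\vartheta^{3/2}\sqrt{\omega_0})$ to $x_1$, by Eq.~(\ref{Bb}). The part whose leftmost factor is $B$ creates one boson with amplitude
\[
2\sum_l\frac{T_l}{\gamma+u+S}\Bigl(\frac{L_kT_l}{e_l+u}+\frac{L_lT_k}{e_k+u}\Bigr)=O(g_k\vartheta\omega_0/h).
\]
It also contributes $O(\vartheta^{3/2}\sqrt{\omega_0})$. The second term of Eq.~(\ref{Schur}) is thus $x_0^2+O(\vartheta^{9/4}\omega_0)$.

Finally, $\langle0|W_2|0\rangle=4\|R^{1/2}\varphi_LRB^\dagger|0\rangle\|^2$. Its zero- and two-boson parts give the last two terms of Eq.~(\ref{U4}), up to $O(\vartheta^3\omega_0)$. The left side of Eq.~(\ref{Schur}) is therefore $v-U_4+O(\vartheta^{9/4}\omega_0)$. It changes sign within the allowed range of $v$, which proves the lemma. $\square$

\medskip
Insert Lemma 4 into Eq.~(\ref{exact}) and write $r=w\hat M_z+(1-w)\hat M_x+\xi$. In the range (\ref{rn}) we may evaluate $U_4$ at $\gamma_0$ and expand $U_2$ about $\gamma_0$. Let $U_2'=\partial_\gamma U_2=O(\vartheta\omega_0/h)$. The terms depending on $\xi$ are
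\[
[1+O(\vartheta)]\,\xi^2/\gamma_0-2\xi U_2' .
\]
Minimize over $\xi$. Up to a constant and an error $O(\vartheta^{9/4}\omega_0)$, the result is
\begin{equation}\label{V}
V(w)=-\frac{wd}{2}-U_2+\frac{w(1-w)d^2}{\gamma_0}+2(1-w)d\,U_2'-\gamma_0U_2'^{\,2}-U_4 ,
\end{equation}
with everything evaluated at $\gamma_0$.

By Eq.~(\ref{dens}), $V$ is a quadratic polynomial in $w$. Its first two terms equal $-\tau w$ plus a constant, and the others have coefficients $O(\vartheta^2\omega_0)$. The coefficient of $w$ in $U_2'$ is $I_2$. The third, fourth and fifth terms thus contribute $-(d+\gamma_0I_2)^2/\gamma_0$ to the coefficient of $w^2$.

Put $e=\gamma_0+\omega$, $e'=\gamma_0+\nu$ and $S=\omega+\nu$. After symmetrization, the coefficient of $w^2$ in $U_4$ is the integral over $[\eta,\Lambda]^2$ of $j(\omega)j(\nu)/(ee')^2$ times
\begin{equation}
(e+e')^2\Bigl[\frac1{2S}-\frac2{\gamma_0+S}\Bigr]-\frac{4ee'}{\gamma_0}-\frac{e+e'}2
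=\frac{2\gamma_0^3}{S(\gamma_0+S)}-\frac{(\gamma_0+2e)(\gamma_0+2e')}{\gamma_0}.
\end{equation}
The identity follows from $e+e'=2\gamma_0+S$. This coefficient is therefore $\mathcal Q-(2I_1+\gamma_0I_2)^2/\gamma_0$, where
\begin{equation}\label{Q}
\mathcal Q=2\gamma_0^3\int_\eta^\Lambda\!\!\int_\eta^\Lambda\frac{j(\omega)j(\nu)\,d\omega\,d\nu}{(\omega+\nu)(\gamma_0+\omega+\nu)(\gamma_0+\omega)^2(\gamma_0+\nu)^2}.
\end{equation}
Since $d=2I_1+2\tau$, the two squares cancel up to $O(\vartheta^{5/2}\omega_0)$. We arrive at
\begin{equation}\label{Vfin}
V(w)=V(0)-\tau'w+\mathcal Q\,w(1-w)+O(\vartheta^{5/2}\omega_0),\qquad\tau'=\tau+O(\vartheta^2\omega_0).
\end{equation}

Thus $\mathcal Q$ is the barrier against tilting. On $[\eta,\Lambda]$ we have $j=\frac h2[s-\bar s+O(s_*\vartheta)]$, which has a fixed sign. Keeping only $\omega,\nu\in[\omega_0/2,\omega_0]$ in Eq.~(\ref{Q}) gives
\[
\mathcal Q\ge c(s-\bar s)^2\omega_0\ge c\,s_*^{20/9}\omega_0 .
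\]
By Eqs.~(\ref{near}) and (\ref{Vfin}), every phase satisfies
\begin{equation}
w(1-w)\le C\vartheta^{9/4}s_*^{-20/9}.
\end{equation}
The right side tends to zero with $s_*$, because $9/4>20/9$. By Eq.~(\ref{rn}), every phase is of type Z or X. At $\beta_\mp$ we have $\tau'=\pm\vartheta^{3/2}\omega_0[1+o(1)]$, which exceeds the errors and leaves only type Z or only type X, respectively. Lemma 2 completes the proof of Theorem 2.

\medskip
For Theorem 3 we take $\Lambda=1$, fix $\eta$, and let $M=M_z\to\infty$ with $|d|\le C_0$. Then $\omega_0=1$ and $Y_>=0$, so Eq.~(\ref{YZX}) again gives $Y_{\rm Z}>Y_{\rm X}$.

Diagonalizing the spin in Eq.~(\ref{exact}) gives $\mathsf H\ge H_B+\mathcal V$, where
\[
\mathcal V=r-\varphi_L-\sqrt{(r-\varphi_L)^2+\varphi_T^2}.
\]
We have $\mathcal V\ge-|\varphi|^2/(2r)$ everywhere, and $\mathcal V\ge-\varphi_T^2/[2(r-\varphi_L)]$ for $\varphi_L<r$. Let $M'=\max_aM_a'$. Cauchy--Schwarz gives
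\[
\varphi_a^2\le2M_a'\sum_{k\in a}\omega_kb_k^\dagger b_k+2\sum_{k\in a}g_k^2,
\]
and hence $H_B\ge|\varphi|^2/(2M')-1$. Therefore
\begin{equation}\label{coer}
H_B+\mathcal V\ge\Bigl(\frac1{2M'}-\frac1{2r}\Bigr)|\varphi|^2-1 .
\end{equation}
Thus $U\ge-1$ for $r>M'$, while the vacuum trial state gives $U\le0$ for any $r$. Compare $\mathbf m$ with $\mathbf c=\mathbf e_z$ in Eqs.~(\ref{red}) and (\ref{exact}). This shows that $r=M+O(\sqrt M)$ and $\mathbf m=\mathbf n+o(1)$ in every phase. In particular, $M'/r$ stays bounded away from $1$.

Take smooth functions of $\varphi/M^{3/4}$ with $\zeta_1^2+\zeta_2^2=1$, such that $\zeta_1$ is supported in $|\varphi|\le2M^{3/4}$ and $\zeta_2$ in $|\varphi|\ge M^{3/4}$. The localization formula reads
\[
H_B=\sum_i\zeta_iH_B\zeta_i-\sum_{i,a}\Bigl(\sum_{k\in a}\omega_kg_k^2\Bigr)\Bigl(\frac{\partial\zeta_i}{\partial\varphi_a}\Bigr)^2 ,
\]
and its last term is $O(M^{-1/2})$. On the support of $\zeta_2$, the right side of Eq.~(\ref{coer}) tends to infinity. On the support of $\zeta_1$, we have $\mathcal V\ge-\varphi_T^2/(2r')$ with $r'=r-2M^{3/4}$.

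The zero-point energy of the stable harmonic Hamiltonian $H_B-\varphi_T^2/(2r')$ is
\[
\frac1{2\pi}\int_0^\infty\ln\Bigl[1-\frac1{r'}\sum_k\frac{2\omega_kT_k^2}{\omega_k^2+p^2}\Bigr]dp .
\]
Consequently $U\ge F_\eta(w)-o(1)$, where
\begin{equation}
F(w)=\frac1{2\pi}\int_0^\infty\ln\bigl[1-(1-w)k_z(p)-wk_x(p)\bigr]dp
\end{equation}
and $F_\eta$ is the same expression with the integrals defining $k_a$ restricted to $\omega>\eta$.

For the matching upper bound choose $\mathbf c=\mathbf n=\mathbf e_a$, so that $r=M_a$. Take the Gaussian ground state of $H_B-\varphi_T^2/(2r)$, with the spin rotated from $\mathbf n$ through the angle $-\varphi_T/r$. Its energy is
\[
\Bigl\langle H_B+2(r-\varphi_L)\sin^2\frac{\varphi_T}{2r}-\varphi_T\sin\frac{\varphi_T}{r}\Bigr\rangle+\sum_k\frac{\omega_kT_k^2}{4r^2}.
\]
The fields are Gaussian with variance $O(M)$, so this equals $F_\eta(w)+o(1)$, for $w=0$ or $1$.

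As $\eta\to0$, $F_\eta$ decreases to $F$, uniformly on $[0,1]$ by Dini's theorem. Lemma 3 now shows that every phase obeys
\begin{equation}\label{strong}
F(w)-\frac{wd}2\le\min\Bigl\{F(0),\,F(1)-\frac d2\Bigr\}+2|\mathbf f|+\varrho ,
\end{equation}
where $\varrho$ can be made arbitrarily small by taking first $\eta$ small and then $M$ large.

The second $w$ derivative of the logarithm in $F$ is at most $-(k_z-k_x)^2$. Hence
\begin{equation}
F(w)\ge(1-w)F(0)+wF(1)+q\,w(1-w),\qquad q=\frac1{4\pi}\int_0^\infty(k_z-k_x)^2dp .
\end{equation}
For $s\neq\bar s$ we have $q>0$, and Eq.~(\ref{strong}) gives $w(1-w)\le(2|\mathbf f|+\varrho)/q$. So every phase is of type Z or X when $|\mathbf f|$ and $\varrho$ are small.

With $C_0=2|F(1)-F(0)|+1$, only type Z occurs at $d=C_0$ and only type X at $d=-C_0$. Lemma 2 gives the jump. Both types are present at $\beta_c$, so for $\mathbf f=0$ Eq.~(\ref{strong}) forces $d\to2[F(1)-F(0)]$. This is Eq.~(\ref{bcs}), and Theorem 3 is proved.

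\medskip
Finite bias and tunneling entered both proofs only through the term $2|\mathbf f|$, which competes with a positive barrier. In the regimes of Theorems 2 and 3, small nonzero tunneling therefore leaves the transition first order. This says nothing about tunneling that exceeds the barrier, where a continuous transition such as the one reported in Ref.~\cite{Zhao} remains possible.

In summary, the two-bath SBM with unequal exponents has a first-order ground-state transition at every coupling when the exponents are small and separated as in Theorem 2, and at strong coupling for all unequal sub-Ohmic exponents. Quantum fluctuations produce the barrier responsible for it, and Eqs.~(\ref{bc}) and (\ref{bcs}) locate the boundary. The thresholds $s_0$ and $\alpha_0$ have not been computed, and the minority magnetization is shown to be small rather than zero. For intermediate parameters, such as $s=0.3$, $\bar s=0.2$, $\alpha=0.02$ studied in Ref.~\cite{Zhao}, Theorem 1 excludes a direct continuous transition at $\varepsilon=\Delta=0$. It leaves open whether there is a single jump or an interval on which both orders are present.

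\end{document}
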